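# Optimistic Learning Converges Linearly in Almost Every Balanced Harmonic Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarsfeld et al. (2026b) showed that Optimistic and Extragradient FTRL converge linearly in harmonic games that satisfy a regularity condition. We remove this condition for almost every harmonic game with three or more players, provided that no player holds more than half of the dimensions of the strategy space. The last iterate then converges to a Nash equilibrium at a *linear rate from almost every initialization*, and at rate $O(1/t)$ from *every* initialization. In dimension at least four, the rate $1/t$ is attained on a set of games of positive measure. In odd dimension, the regularity condition fails for almost every game.

## 1 Introduction

Harmonic games model players with opposed interests, and they complement potential games in the decomposition of finite games (Candogan et al., 2011; Abdou et al., 2022). Legacci et al. (2024) proved that Optimistic FTRL (OFTRL) and Extragradient FTRL (EGFTRL) approach the Nash set of every harmonic game. Lazarsfeld et al. (2026b) obtained the first last-iterate rate. They proved linear convergence under a *regularity condition*: the Jacobian of the dual vector field must be nonsingular at every reachable equilibrium.

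This condition covers polymatrix games, but it is restrictive once three players interact jointly. In a typical such game, every interior profile is reachable. The harmonic identity then makes the Jacobian singular at every interior equilibrium other than the center of the game. In odd dimension it is singular at the center too. For example, the condition excludes almost every harmonic $2\times2\times2$ game. This leaves a basic question:

> *What is the last-iterate rate of optimistic learning in a typical harmonic game?*

### 1.1 Our Contributions and Techniques

Call a game *balanced* if no player holds more than half of the dimensions of the joint strategy space. This is the case whenever all players have equally many actions.

**Rates without regularity.** In almost every balanced harmonic game, both algorithms converge to a Nash equilibrium $w_\infty$, and

$$
\textbf{Theorem 1 (Informal):}\quad
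\|w_t-w_\infty\|=\begin{cases}O(e^{-\gamma t})&\text{from almost every initialization,}\\ O(1/t)&\text{from every initialization.}\end{cases}
$$

The result covers the entropy, Tsallis and log-barrier regularizers. It allows stepsizes at least 110 times larger than those of Lazarsfeld et al. (2026b), and it does not need their Hessian stability assumption.

**Sharpness.** Theorem 2 shows that the exceptional initializations exist and that the rate $1/t$ cannot be improved. It also shows that, in odd dimension, the typical limit is not the equilibrium selected under regularity.

**Curves of equilibria.** We prove that the noncentral interior equilibria of a typical game form a smooth curve. Convergence is linear at all but countably many of its points, and the remaining points are of three types. They need not have an unstable direction, so standard saddle avoidance does not exclude them. We show instead that orbits approaching such a point are confined to boxes whose volume shrinks faster than the dynamics can contract volume.

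### 1.2 Related Work

**Last-iterate rates.** The closest work is Lazarsfeld et al. (2026b), whose setting we adopt. For zero-sum games, see Wei et al. (2021) and Lazarsfeld et al. (2026a). Our dissipation lemma follows the classical arguments of Popov (1980) and Nemirovski (2004), with the weighted energy of Legacci et al. (2024).

**Generic games.** Balancedness is the condition under which a generic game can have a fully mixed equilibrium (McKelvey and McLennan, 1997; Abo et al., 2025). Bailey (2024) observed the role of parity in zero-sum polymatrix games.

**Degenerate fixed points.** Pulling back a null set along an algorithm is the method of Lee et al. (2019). Achour et al. (2025) treat non-strict saddles by blow-up. Loss of hyperbolicity along a curve of equilibria is known as bifurcation without parameters, and our type (N) is a discrete version of the Hopf points of Fiedler et al. (2000). The rescaling, the cubic Hamiltonian and the constant $5/7$ in Section D.3 come from the Bogdanov–Takens bifurcation (Guckenheimer and Holmes, 1983, §7.3; Fiedler and Liebscher, 2003).

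## 2 Preliminaries and Setting

**Notation.** We write $a\asymp b$ if each side is at most a constant times the other. A *null* set has Lebesgue measure zero. The Bregman divergence of a function $g$ is $\mathrm D_g$.

**Games.** There are $N\ge3$ players. Player $i$ has $d_i\ge2$ actions and loss $\ell_i$. Put $n_i=d_i-1$ and $n=\sum_i n_i$. The format is *balanced* if

$$n_i\le n/2\quad\text{for all } i.$$

Let $\mathcal W$ be the product of the simplices, and let $G_i(w)$ list the expected losses of the actions of player $i$. Given norms $\|\cdot\|_i$, put $\|w\|^2=\sum_i\|w_i\|_i^2$. Let $L$ be a Lipschitz constant of $G$ from this norm to its dual. Finally, $\mathrm{Gap}(w)=\max_{w'\in\mathcal W}\langle G(w),w-w'\rangle$.

**Harmonic games.** Fix weights $\mu_i\in(0,\infty)^{d_i}$. A game is *$\mu$-harmonic* if

$$\sum_i\sum_j\mu_i(j)\big(\ell_i(a)-\ell_i(j,a_{-i})\big)=0$$

at every pure profile $a$. These games form a vector space $\mathcal G_\mu$, and "almost every game" refers to Lebesgue measure on it.

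Put $m_i=\|\mu_i\|_1$, $q_i=\mu_i/m_i$, $M=\mathrm{Diag}(m_iI_{d_i})$ and $\kappa_M=\max m_i/\min m_i$. By multilinearity, the definition is equivalent to

$$\langle MG(w),w-q\rangle=0\quad\text{for all }w\in\mathcal W.\tag{1}$$

We call $q$ the *center*. A profile that can replace $q$ in (1) is a *weighted Minty point*.

**Assumption 1.** The regularizer is $Q=\sum_iQ_i$. Each $Q_i$ is lower semicontinuous and 1-strongly convex for $\|\cdot\|_i$. It is real-analytic on the relative interior of the simplex, and its relative gradient blows up at the boundary.

Player-specific stepsizes can be absorbed into the $Q_i$.

## 3 A Global View of the Two Algorithms

**Coordinates.** Let $\mathbb T_i$ be the zero-sum vectors in $\mathbb R^{d_i}$. Let $\Pi$ be the orthogonal projection onto $\mathbb T=\bigoplus_i\mathbb T_i\cong\mathbb R^n$. The choice map $z\mapsto w=\nabla Q^*(z)$ is an analytic diffeomorphism from $\mathbb T$ onto $\operatorname{relint}\mathcal W$. Define

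$$E(z)=\sum_im_i\mathrm D_{Q_i}(q_i,w_i),\qquad x=\nabla E(z)=M(w-q),\qquad P=\nabla^2E(z).$$

The energy $E$ has compact sublevel sets, and $P$ is block diagonal and positive definite. For a stepsize $\eta$, put

$$f(x)=\eta\,\Pi G(q+M^{-1}x),\qquad F=f\circ\nabla E,\qquad K=DF=Df(x)P.$$

The set $Z=F^{-1}(0)$ corresponds to the interior Nash equilibria.

Let $\mathcal F$ be the space of fields $f$ on $\mathbb T$ with the following two properties. Each $f_i$ is independent of $x_i$ and affine in every other block, and

$$\langle f(x),x\rangle=0\quad\text{for all }x.\tag{2}$$

The map from games to fields is linear from $\mathcal G_\mu$ onto $\mathcal F$. Indeed, the losses $\ell_i(w)=\eta^{-1}\langle w_i,f_i(M(w-q))\rangle$ realize a given $f$.

Equip $\mathbb T$ with the norm $|x|^2=\sum_i\|x_i\|_i^2/m_i$ and its dual $|\cdot|_*$. The conjugate of $E$ is 1-strongly convex for $|\cdot|$. We assume

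$$\eta\le 1/(8L\sqrt{\kappa_M}).\tag{3}$$

Then, for $x=\nabla E(z)$ and $x'=\nabla E(z')$,

$$\tfrac12|x-x'|^2\le\mathrm D_E(z,z')\le\tfrac12|z-z'|_*^2,\qquad |F(z)-F(z')|_*\le\tfrac18|x-x'|.\tag{4}$$

**State maps.** The two algorithms are

$$z_{t+1}=z_t-F(z_t-F(z_t)),\tag{EGFTRL}$$

$$z_{t+1}=z_t-2F(z_t)+F(z_{t-1}),\qquad z_{-1}=z_0.\tag{OFTRL}$$

Each iterates a smooth map $\Phi$ on a state space $\mathbb X$, starting from $\iota(z_0)$. We attach to each a Lyapunov function $\Lambda$ and a multiplier function $\psi$.

| | EGFTRL | OFTRL |
|---|---|---|
| state $\xi_t$ | $z_t$ | $(z_t,z_{t-1})$ |
| $\iota(z)$ | $z$ | $(z,z)$ |
| $\Lambda(\xi_t)$ | $E(z_t)$ | $E(u)+\mathrm D_E(u,z_{t-1})$, where $u=z_t+F(z_{t-1})$ |
| $\psi(\lambda)$ | $1-\lambda+\lambda^2$ | $\frac12-\lambda+\sqrt{\frac14+\lambda^2}$ |

**Lemma 1 (Dissipation).**

1. The fixed points of $\Phi$ are the points $\iota(z)$ with $z\in Z$. At such a point, $\Lambda=E(z)$.
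2. $\Lambda$ has compact sublevel sets. On compact sets, $\Lambda(\xi)-\Lambda(\Phi\xi)\asymp|\Phi\xi-\xi|^2$.
3. At a fixed point $\xi^\star$, suppose that $(D\Phi-I)\theta=\iota(v)$ and $Kv=0$. Then $(\Lambda-\Lambda\circ\Phi)(\xi^\star+\varepsilon\theta)=\frac12\varepsilon^2\langle v,Pv\rangle+O(\varepsilon^3)$.

By (4), the eigenvalues of $K$ satisfy $|\lambda|\le\frac18$. Call a nonzero number in this disc *neutral* if $|\psi(\lambda)|=1$.

**Lemma 2 (Multipliers).**

1. On the disc, $\psi$ is injective, $\psi'\ne0$ and $|\psi-1|<\frac16$. No neutral number is real or imaginary. Every vertical line and every line through $0$ contains finitely many neutral numbers.
2. At a fixed point, $D\Phi$ has an invariant splitting $\mathbb X^+\oplus\mathbb X^-$. It is conjugate to $\psi(K)$ on $\mathbb X^+$ and has spectral radius below $\frac12$ on $\mathbb X^-$.
3. There is a closed cone $\mathcal C\supseteq\iota(\mathbb T)$ that meets every $\mathbb X^-$ only at $0$. Every $D\Phi(\xi)$ maps $\mathcal C\setminus\{0\}$ into itself.

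Both lemmas are proved in Section A.

## 4 Main Result: Rates in Almost Every Harmonic Game

Fix a balanced format, weights $\mu$, a regularizer satisfying Assumption 1, a stepsize $\eta>0$, and either algorithm.

**Theorem 1 (Last-iterate rates).** *For almost every game in $\mathcal G_\mu$ that satisfies (3), the following hold.*

1. *For every $w_0\in\operatorname{relint}\mathcal W$, the iterates converge to an interior Nash equilibrium $w_\infty$, and*
$$\|w_t-w_\infty\|=O(1/t),\qquad \mathrm{Gap}(w_t)=O(1/t),\qquad \mathrm D_Q(w_\infty,w_t)=O(1/t^2).$$
2. *For almost every $w_0$, there are $C,\gamma>0$ such that*
$$\mathrm D_Q(w_\infty,w_t)+\mathrm{Gap}(w_t)\le Ce^{-\gamma t}\quad\text{for all }t\ge0.$$

In our notation, the regularity condition of Lazarsfeld et al. (2026b) requires $K$ to be nonsingular on $\mathcal U=\operatorname{span}F(\mathbb T)$ at every point of $Z\cap(z_0+\mathcal U)$.

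**Theorem 2 (Sharpness and failure of regularity).**

1. *Let $n\ge4$. There is a nonempty open set of games in $\mathcal G_\mu$, all satisfying (3), in which almost every game has an initialization with $\|w_t-w_\infty\|\asymp1/t$. Almost every game in this set violates regularity at every initialization.*
2. *Let $n$ be odd. Almost every game violates regularity at every initialization and has $q$ as its only weighted Minty point. For almost every game satisfying (3), almost every initialization has $w_\infty\ne q$.*

**Remark 1 (Comparison).** Lazarsfeld et al. (2026b) require $\eta\le1/(880LB\omega\kappa_M)$, where $B\ge1$ bounds $G$ and $\omega\ge1$ is a Hessian stability constant. Their limit is always a weighted Minty point. By Theorem 2, this selection rule does not extend to typical games of odd dimension.

**Remark 2 (Scope).** Our constants depend on the game, on $\eta$ and on $w_0$, and they are not explicit. We do not claim the $\eta^2$ scaling of the exponent that holds under regularity. The earlier theorem also covers some null families, such as polymatrix games, about which Theorem 1 says nothing.

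## 5 Overview of Proof of Theorem 1

### 5.1 Equilibria of a Typical Game

When $Z$ is locally a smooth curve, primes denote derivatives along it. At a nondegenerate critical point of $E$ on this curve, set

$$\sigma=\langle z',Pz'\rangle/E''.$$

This number does not depend on the parametrization.

**Proposition 3 (Generic equilibria).** *For almost every game satisfying (3), the noncentral points of $Z$ form a smooth one-dimensional manifold, possibly empty, on which $K$ has corank one. There, $0$ is a simple eigenvalue exactly when $E'\neq0$. Every point of $Z$ has one of the following types, and the center has type (H).*

- **(H)** *No eigenvalue is neutral. Either $K$ is invertible, or $0$ is simple and $Z$ is locally a smooth curve.*
- **(N)** *The eigenvalue $0$ is simple. Exactly one pair $\lambda,\bar\lambda$ is neutral. This pair is simple, and $(\log|\psi(\lambda)|)'\ne0$.*
- **(F)** *$n\ge4$, the eigenvalue $0$ has one Jordan block of size two, no eigenvalue is neutral, and $E'=0\ne E''$.*
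- **(C)** *$n=3$, $K$ is one nilpotent Jordan block, $E'=0\ne E''$, and $\sigma\ne5/6$.*

The letters stand for normally hyperbolic, Neimark–Sacker, fold and cusp. The proof is in Section B.

### 5.2 Dynamics on Center Manifolds

Fix $\xi^\star=\iota(z^\star)$ with $z^\star\in Z$. Let $W^c$ be a local center manifold and let $T=\Phi|_{W^c}$. Let $\mathcal B$ be the set of points whose $T$-orbits stay in a small fixed neighborhood of $\xi^\star$ and converge to it. Two sequences *shadow* each other if their distance decays exponentially.

**Proposition 4 (Reduction).**

1. *Every trajectory converging to $\xi^\star$ has a tail that shadows an orbit in $\mathcal B$.*
2. *If $\mathcal B$ is null in $W^c$, then the set of $z_0$ with $z_t\to z^\star$ is null.*
3. *Every orbit in $\mathcal B$ has a tail that shadows the trajectory from some $\iota(z_0)$.*

Part 2 needs care for OFTRL, because its initial states themselves form a null subset of $\mathbb X$.

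**Proposition 5 (Degenerate equilibria).** *At a point of type (N), (F) or (C), the set $\mathcal B$ is null in $W^c$, and each of its orbits converges at rate $O(1/t)$. In type (F), some orbit has distance $\asymp1/t$ from $\xi^\star$.*

These propositions are proved in Sections C and D.

**Combining the pieces.** Take a game as in Proposition 3. By Lemma 1, every trajectory is bounded, $\Lambda(\xi_t)$ converges, and $|\xi_{t+1}-\xi_t|\to0$. The limit set of $(z_t)$ is therefore a connected subset of $Z$ on which $E$ is constant. The level sets of $E$ on $Z$ are discrete, because its noncentral critical points are nondegenerate and $E$ vanishes only at the center. So $z_t$ converges to some $z^\star\in Z$.

If $z^\star$ has type (H), then $W^c$ is a point or a curve of fixed points. Hence $\mathcal B=\{\xi^\star\}$, and Proposition 4 gives exponential convergence. For the other types, Propositions 4 and 5 give the rate $O(1/t)$ and a null basin. The points of each of these types form a discrete set, so the union of their basins is null.

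Finally, near an interior equilibrium we have $\mathrm D_Q(w_\infty,w)\asymp\|w-w_\infty\|^2$ and $\mathrm{Gap}(w)=O(\|w-w_\infty\|)$. This proves Theorem 1. ∎

## 6 Conclusion

In balanced harmonic games, linear convergence is typical even where regularity is not, and $O(1/t)$ is the sharp rate over all initializations of a typical game. Two questions remain open. The first is whether linear convergence holds for almost every game from a prescribed initialization. The second concerns unbalanced formats with $N\ge3$. Their equilibrium sets contain an affine piece of dimension $2\max_i n_i-n$, along which several pairs of eigenvalues may become neutral at once. Our argument does not cover this case.

---

## A Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** For OFTRL, part 1 is immediate. For EGFTRL, put $y=z-F(z)$. By (4), $|F(y)-F(z)|_*\le\frac18|F(z)|_*$. So $|F(y)|_*\asymp|F(z)|_*$, which gives part 1.

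Write $\mathrm D=\mathrm D_E$. By (2), for all $u$ and $y$,

$$E(u)-E(u-F(y))=\mathrm D(u,y)-\mathrm D(u-F(y),y).$$

*EGFTRL.* The dissipation is $\mathrm D(z,y)-\mathrm D(z^+,y)$, where $z^+-y=F(z)-F(y)$. By (4), $\mathrm D(z^+,y)\le\frac1{64}\mathrm D(z,y)$. On compact sets, $\mathrm D(z,y)\asymp|F(z)|^2\asymp|z^+-z|^2$.

*OFTRL.* At the state $(z,z')$, put $u=z+F(z')$. Its next value is $u^+=u-F(z)$. Let

$$\alpha=\mathrm D(u,z),\qquad\beta=\mathrm D(u,z'),\qquad\beta^+=\mathrm D(u^+,z).$$

The dissipation is $\alpha+\beta-2\beta^+$. Since $u^+-z=F(z')-F(z)$, (4) gives

$$\beta^+\le\tfrac1{128}|\nabla E(z)-\nabla E(z')|^2\le\tfrac1{32}(\alpha+\beta).$$

On compact sets, $\alpha+\beta\asymp|F(z')|^2+|z-z'|^2\asymp|\Phi\xi-\xi|^2$. The sublevel sets of $\Lambda$ are compact because those of $E$ are and $F$ is bounded.

For part 3, the hypotheses force each value of $F$ above to equal $-\varepsilon v+O(\varepsilon^2)$. For OFTRL they also give $z-z'=\varepsilon v$. Thus $\mathrm D(z,y)$ and $\alpha$ equal $\frac12\varepsilon^2\langle v,Pv\rangle+O(\varepsilon^3)$, while the other terms are $O(\varepsilon^4)$. ∎

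**Proof of Lemma 2.** On the disc, $|\psi'+1|<\frac12$ and $|\psi-1+\lambda|\le\frac1{32}$. This gives the first claims.

For real $\lambda\ne0$, the value $\psi(\lambda)$ is positive and differs from $1$. For $\lambda=i\omega\ne0$, the value $|\psi|^2$ is $1-\omega^2+\omega^4$ or $\frac12+\sqrt{1/4-\omega^2}$. Both are below $1$.

The function $\log|\psi|$ is analytic near the closed disc. On each nontrivial chord it therefore has finitely many zeros or vanishes identically. It cannot vanish on a vertical chord, since that chord meets the real axis. It cannot vanish on a diameter, since $\log\psi=-\lambda+\lambda^2/2+O(\lambda^3)$.

For EGFTRL, take $\mathbb X^-=0$ and $\mathcal C=\mathbb X$. Here $\|D\Phi-I\|\le\frac9{64}$, so $D\Phi$ is invertible.

For OFTRL, put $\psi_-=\frac12-\lambda-\sqrt{1/4+\lambda^2}$, so that $|\psi_-|<\frac16$. Take

$$\mathbb X^+=\{(\psi(K)y,y)\},\quad\mathbb X^-=\{(\psi_-(K)y,y)\},\quad\mathcal C=\{(y,y'):|y|_*\ge\tfrac12|y'|_*\}.$$

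If $(y,y')\in\mathcal C$, its image $(y^+,y)$ satisfies $|y^+|_*\ge\frac34|y|_*-\frac18|y'|_*\ge\frac12|y|_*$. So $\mathcal C$ is invariant, and its nonzero vectors decay no faster than $2^{-t}$. They cannot lie in $\mathbb X^-$. ∎

## B Proof of Proposition 3: Generic Equilibria

We view each block $x_i$ as a vector in $\mathbb T$. Let $S(x)=\{i:x_i\ne0\}$, and call $x$ *full* if $|S(x)|=N$. Define

$$\mathcal L_i=\{y\in x^\perp:y_i=0\},\qquad\mathcal K_x=\{K:K\mathbb T_i\subseteq\mathcal L_i\text{ for all }i\}.$$

Thus $\mathcal K_x$ consists of the matrices with zero diagonal blocks and $x^\top K=0$. Differentiating (2) at a zero shows that $Df(x)$ and $Df(x)P$ lie in $\mathcal K_x$.

### B.1 Attainable Jacobians

**Lemma 6.** *If $|S(x)|\ge2$, then $f\mapsto f(x)$ maps the linear fields in $\mathcal F$ onto $x^\perp$. If $|S(x)|\ge3$, then $f\mapsto Df(x)$ maps $\{f\in\mathcal F:f(x)=0\}$ onto $\mathcal K_x$.*

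**Proof.** The linear fields are the skew matrices $A$ with zero diagonal blocks. If $y\perp Ax$ for all of them, then $y_ix_j^\top=x_iy_j^\top$ for $i\ne j$. Since $x$ has two nonzero blocks, this forces $y\in\mathbb Rx$.

The space $\mathcal K_x$ is spanned by the matrices $yl^\top$ with $l\in\mathbb T_j$ and $y\in\mathcal L_j$. By the first claim, some linear field $A$ involving only the players other than $j$ has $Ax=y$. The field $\tilde x\mapsto\langle l,\tilde x-x\rangle A\tilde x$ lies in $\mathcal F$, vanishes at $x$, and has Jacobian $yl^\top$ there. ∎

### B.2 Their Spectra

All sets in this subsection are semialgebraic. Let $\mathcal K_x^1$ be the open subset of $\mathcal K_x$ where the corank is one. Write

$$\det(K-\lambda I)=\sum_ka_k\lambda^k,\qquad\operatorname{adj}(K-\lambda I)=\sum_kR_k\lambda^k.$$

The $R_k$ commute with $K$. They satisfy $R_kK=R_{k-1}+a_kI$ and $da_k=\operatorname{tr}(R_k\,\cdot)$. On $\mathcal K^1_x$ we have $R_0=vx^\top$, where $v$ spans $\ker K$.

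**Lemma 7.** *Let $|S(x)|\ge3$. The following hold in $\mathcal K_x^1$.*

1. *The matrices with a neutral eigenvalue have codimension at least one.*
2. *If $x$ is full, then $da_1\ne0$ wherever $a_1=0$. If $x$ has one zero block, of dimension one, then $\{a_1=0\}$ has codimension at least one.*
3. *If $x$ is full and $n\ge4$, then $\{a_1=a_2=0\}$ has codimension at least two.*
4. *Let $x$ be full. Outside a set of codimension at least two, a matrix with a neutral eigenvalue $\lambda$ has simple spectrum, has only one neutral pair, and satisfies $d\log|\psi(\lambda)|\ne0$.*

**Proof.** *Part 1.* By Lemma 2, each ray contains finitely many such matrices.

*An observation.* A matrix $R$ annihilates $\mathcal K_x$ under the trace pairing exactly when $R=\Theta+yx^\top$ with $\Theta$ block diagonal. Suppose also that $x$ is full and $R$ commutes with $K$. Then $[K,\Theta]+Kyx^\top=0$. The diagonal blocks of $[K,\Theta]$ vanish, so $Ky=0$. Therefore

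$$R\in\Theta+\mathbb RR_0,\qquad[K,\Theta]=0.\tag{5}$$

*Part 2.* Suppose $a_1=0$ and $da_1=0$, so that $R_1=\Theta+yx^\top$. Then $vx^\top=R_1K=\Theta K$ has zero diagonal blocks. Hence $v_i=0$ for $i\in S(x)$. This is impossible if $x$ is full. In the other case it forces one fixed column of $K$ to vanish, which is a proper linear condition.

*Part 3.* Where $da_1$ and $da_2$ are independent, the claim is clear. Elsewhere, part 2 and (5) show that some $\Theta=R_2+cR_1+c'R_0$ is block diagonal. We have $K^2\Theta=R_0$ and $\Theta K^3=0$.

The row space of $\Theta$ thus contains $x$, and hence every $x_i$. It also lies in the three-dimensional space $\ker(K^\top)^3$. So $N=3$, and $K^\top$ preserves $V=\operatorname{span}(x_1,x_2,x_3)$ and is nilpotent on it.

For distinct $i,j,k$, put $y_j=x_i/\|x_i\|_2^2-x_k/\|x_k\|_2^2\in\mathcal L_j$. Since $n\ge4$, some $\mathbb T_j$ contains a vector $l\notin\mathbb Rx_j$. The transpose of $y_jl^\top$ does not preserve $V$, so preserving $V$ is a proper linear condition. Within that subspace, nilpotency on $V$ is a proper algebraic condition, since it fails for $y_1x_1^\top+y_2x_2^\top$.

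*Part 4.* Call $K$ *rigid* if the only block-diagonal matrices commuting with it are scalars.

*Step 1: nonrigid matrices have positive codimension.* The count is of a kind familiar from quiver representations (Kac, 1980). Let a nonscalar block-diagonal $\Theta$ commute with $K$. The left kernel of $K$ is $\mathbb Rx$, so after subtracting a scalar we have $x^\top\Theta=0$. The image of $\Theta$ is then a nonzero $K$-invariant subspace $\bigoplus U_i$ with $U_i\subseteq\mathbb T_i\cap x_i^\perp$.

Put $u_i=\dim U_i$, $c_i=n_i-u_i\ge1$, $u=\sum u_i$ and $c=\sum c_i$. The subspaces depend on $\sum u_i(c_i-1)$ parameters. Invariance imposes $\sum u_i(c-c_i-1)$ independent linear conditions on $K$. It therefore suffices to prove

$$\sum_is_it_i<\tfrac12,\qquad\text{where }s_i=u_i/u,\quad t_i=c_i/c.$$

This is clear if all $t_i<\frac12$. If, say, $t_1\ge\frac12$, then balancedness gives $s_1\le\frac12$. Since $N\ge3$, every other $t_i$ is below $1-t_1$. So $\sum s_it_i<s_1t_1+(1-s_1)(1-t_1)\le\frac12$.

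*Step 2: the spectrum moves freely at rigid matrices.* The traceless matrices of corank one form a manifold $\mathcal N$ of codimension two. Consider the map $(g,K')\mapsto gK'g^{-1}$ from $GL_n\times\mathcal K_x^1$ to $\mathcal N$.

A matrix that annihilates the image of its differential at $(I,K)$ commutes with $K$ and annihilates $\mathcal K_x$. If $K$ is rigid, (5) puts this matrix in $\operatorname{span}(I,R_0)$. So the map is a submersion at $(I,K)$.

Simple spectrum is dense in $\mathcal N$: choose a basis starting with the kernel vector, and perturb the complementary traceless block.

*Step 3: conclusion.* By Steps 1 and 2, the matrices that are nonrigid or have a repeated eigenvalue form a cone of positive codimension. Each ray contains finitely many matrices with a neutral eigenvalue. Those inside the cone therefore have codimension at least two.

Outside the cone, the nonzero eigenvalues move freely, subject only to conjugation symmetry and zero sum. Two neutral pairs restrict two independent imaginary parts to finite sets, which is a condition of codimension two.

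Finally, a neutral $\lambda$ has nonzero real part. So there is a further nonzero eigenvalue besides $\bar\lambda$, and $\lambda$ moves freely in $\mathbb C$. Since $\psi'\ne0$, we get $d\log|\psi(\lambda)|\ne0$. ∎

### B.3 Proof of the Proposition

**1. Small supports and the center.** By (2), $f(0)=0$, and $A=Df(0)$ is skew with zero diagonal blocks. For almost every $f$, all off-diagonal blocks $A_{ij}$ have full rank. By balancedness, $A$ is also injective on each $\mathbb T_i$ for almost every $f$.

If $S(x)=\{i\}$, then $f(x)=Ax\ne0$. If $S(x)=\{i,j\}$, then $f_i(x)=A_{ij}x_j$ and $f_j(x)=-A_{ij}^\top x_i$ cannot both vanish. So every noncentral zero has $|S(x)|\ge3$.

Order the coordinates by blocks, and pair coordinate $k$ with $k+\lceil n/2\rceil$ for $k\le\lfloor n/2\rfloor$. Paired coordinates lie in different blocks. So some admissible $A$, and hence almost every one, has corank $n\bmod2$. The matrix $AP$ is similar to a skew matrix, so it is semisimple and has no neutral eigenvalue.

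For odd $n$, let $v$ span $\ker A$. The equations $f(x)\in\mathbb Rv$ define a smooth curve through $0$, tangent to $v$. Along it, (2) forces $f=0$. So the center has type (H) for either parity.

**2. Transversality.** Let $\mathcal Z$ be the set of pairs $(x,f)$ with $x\in\nabla E(\mathbb T)$, $|S(x)|\ge3$ and $f(x)=0$. By Lemma 6, it is a manifold of dimension $\dim\mathcal F+1$. Moreover, $(x,f)\mapsto(x,Df(x)P)$ is a submersion onto the bundle with fibers $\mathcal K_x$.

By Sard's theorem, almost every $f$ is a regular value of the projection $\mathcal Z\to\mathcal F$. For such $f$, the range of $Df(x)$ is $x^\perp$ at every noncentral zero. These zeros therefore form a smooth curve along which $K$ has corank one.

A semialgebraic subset of the bundle of codimension at least two pulls back to a countable union of manifolds of dimension below $\dim\mathcal F$. Its projection to $\mathcal F$ is null. So almost every game avoids the exceptional sets in parts 3 and 4 of Lemma 7.

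The points $x$ that are not full have codimension at least two, except those with one zero block of dimension one, which have codimension one. By parts 1 and 2 of Lemma 7, all zeros that are not full have type (H) for almost every game.

The remaining degeneracies lie on countably many regular hypersurfaces in $\mathcal Z$, of the form $\{a_1=0\}$ or $\{\log|\psi(\lambda)|=0\}$. Apply Sard's theorem to their projections. For almost every $f$, the curve of zeros crosses them transversally.

Along the curve, $a_1=-\operatorname{tr}R_0=-\langle x,v\rangle$ is a nonvanishing multiple of $E'$. So transversality to $\{a_1=0\}$ means $E''\ne0$. When $n=3$, a double zero eigenvalue is triple because $\operatorname{tr}K=0$. This gives all the stated properties except $\sigma\ne5/6$.

**3. The value $\sigma=5/6$.** For $n=3$, every field has the form $f(x)=x\times(Cx+b)$ with $C=\mathrm{Diag}(c_i)$. We may assume all $b_i\ne0$. The noncentral zeros are then $x_i=b_i/(\tau-c_i)$, with parameter $\tau$.

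Put $k_i=1/(\tau-c_i)$, so that $x_i'=-k_ix_i$ and $x_i''=2k_i^2x_i$. The field $f$ is a smooth function of $(x,k)$. Write $z_i=\varphi_i(x_i)$ and $\alpha_i=x_i^2\varphi_i'(x_i)>0$. Then

$$E'=-\sum_i\alpha_ik_i,\qquad\langle z',Pz'\rangle=\sum_i\alpha_ik_i^2,\qquad E''=\sum_i\alpha_ik_i^2\Big(3+\frac{x_i\varphi_i''}{\varphi_i'}\Big).$$

The equation $E'=0$ defines a five-dimensional manifold of pairs $(x,k)$. On it, $\sigma=5/6$ means

$$\sum_i\alpha_ik_i^2\big(\tfrac95+x_i\varphi_i''/\varphi_i'\big)=0.$$

Each bracket is analytic and is nonzero at $x_i=0$, so it is nonzero for almost every $x$. A nonzero diagonal quadratic form in three variables cannot vanish on the plane $\sum\alpha_ik_i=0$. The solutions are thus null in the manifold. Since $\dim\mathcal F=5$, their image in $\mathcal F$ is null. ∎

## C Proof of Proposition 4: Reduction

We use the following classical theorem (Hirsch et al., 1977, §§5 and 5A).

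> Let a smooth map, not necessarily invertible, fix $\xi^\star$. Let $\mathbb E^s,\mathbb E^c,\mathbb E^u$ be the spectral subspaces for the multipliers inside, on and outside the unit circle. For each finite $k$, there are locally invariant $C^k$ manifolds $W^c\subseteq W^{cs}$, tangent to $\mathbb E^c$ and $\mathbb E^c\oplus\mathbb E^s$. Forward orbits that stay near $\xi^\star$ lie in $W^{cs}$, and nearby fixed points lie in $W^c$.

We take $k$ large. Choose coordinates $(c,v,y)$ tangent to $\mathbb E^c\oplus\mathbb E^s\oplus\mathbb E^u$, with $W^{cs}=\{y=0\}$ and $W^c=\{v=y=0\}$.

**1. Asymptotic phase.** This construction is standard (compare Fenichel, 1977). We include it because the OFTRL map is not invertible.

On $W^{cs}$, multiply the nonlinear part of $\Phi$ by a cutoff of small support. For any $\varepsilon>0$ and suitable norms, this gives a global map that agrees with $\Phi$ near $0$ and has the following properties.

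- Its derivative has norm at most $1+\varepsilon$, and its second derivatives are bounded.
- It restricts on $\{v=0\}$ to a diffeomorphism $T$ with $\|DT^{-1}\|\le1+\varepsilon$.
- Its $v$-component satisfies $\|\partial v^+/\partial v\|\le\theta<1$ and $\|\partial v^+/\partial c\|\le C|v|$, with $\theta$ independent of $\varepsilon$.

Its iterates $(c_t,v_t)$ satisfy $|v_t|\le\theta^t|v_0|$. For bounded $v_0$, they also satisfy $\|Dv_t\|=O(t\theta^t(1+\varepsilon)^t)$. The same bounds hold, up to constants, for $r_t=c_{t+1}-T(c_t)$, which vanishes when $v_t=0$.

Put $\pi_t=T^{-t}(c_t)$. Then

$$\pi_{t+1}-\pi_t=T^{-t-1}(Tc_t+r_t)-T^{-t-1}(Tc_t).$$

The first two derivatives of $T^{-t}$ are $O((1+\varepsilon)^{3t})$. So this difference has $C^1$ norm $O(t\theta^t(1+\varepsilon)^{4t})$. For small $\varepsilon$, the maps $\pi_t$ converge to a $C^1$ map $\pi$ with

$$\pi\circ\Phi=T\circ\pi,\qquad|\pi(c,v)-c|\le C|v|.$$

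Thus the orbits of $(c,v)$ and $\pi(c,v)$ shadow each other, and they stay close at all times if $v$ is small. This proves part 1.

**2. Pulling back to initializations.** Let $\Sigma(c,v,y)=(\pi(c,v),y)$. Its derivative at $\xi^\star$ is the projection along $\mathbb E^s\supseteq\mathbb X^-$.

By Lemma 2, every $n$-dimensional subspace contained in $\mathcal C$ is a complement of $\mathbb X^-$. So $D\Sigma(\xi^\star)$ is surjective on it. These subspaces form a compact family, so the same holds for $D\Sigma$ throughout a neighborhood $U$ of $\xi^\star$.

The image of $D(\Phi^t\circ\iota)$ is such a subspace, again by Lemma 2. Hence $\Sigma\circ\Phi^t\circ\iota$ is a submersion on the preimage of $U$.

Every $z_0$ with $z_t\to z^\star$ is sent into $\mathcal B\times\{0\}$ by one of these countably many submersions. This proves part 2. For $t=0$, the submersion covers a neighborhood of $0$. It therefore covers a late point of any orbit in $\mathcal B$, which proves part 3. ∎

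## D Proof of Proposition 5: Degenerate Equilibria

We write $\Delta g=g\circ T-g$, and $\Gamma$ for the curve of fixed points. The map $T$ is a local diffeomorphism, so a nonconstant orbit never meets $\Gamma$. Along a nonconstant orbit in $\mathcal B$, the value $\Lambda$ decreases strictly to $\Lambda^\star=\Lambda(\xi^\star)$. We consider only such orbits.

The covector $d\Lambda(\xi^\star)$ is $\langle x,dz\rangle\ne0$. It is invariant under $D\Phi$ by Lemma 1, so it is nonzero on $\mathbb E^c$. Thus $\Lambda-\Lambda^\star$ can serve as a coordinate on $W^c$.

**Lemma 8 (Volume test).** *Fix exponents $\alpha_j>0$. Consider the points of $\mathcal B$ for which the $j$-th coordinate of $T^t\xi$ is $O(t^{-\alpha_j})$ for each $j$, and $|\det DT^t(\xi)|\ge ct^{-\nu}$ for some $c>0$ and $\nu<\sum_j\alpha_j$. These points form a null set.*

**Proof.** Split the set into countably many pieces with uniform constants. Since $T^t$ is injective, each piece has measure $O(t^{\nu-\sum\alpha_j})$ for all $t$. ∎

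### D.1 Type (N)

Use coordinates $(\zeta,e)\in\mathbb C\times\mathbb R$, with $e=\Lambda-\Lambda^\star$ and $\Gamma=\{\zeta=0\}$. Let $\beta(e)$ be the multiplier of the distinguished eigenvalue.

By Lemma 2, $\beta(0)\ne1$ and $\beta(0)^3\ne1$. So an $e$-dependent change of $\zeta$ removes the terms $\zeta^2,\zeta\bar\zeta,\bar\zeta^2$. With $I=|\zeta|^2$, this and Lemma 1 give

$$\zeta^+=\beta(e)\zeta+O(|\zeta|^3),\qquad-\Delta e\asymp I.$$

Hence $\Delta\log I=2\log|\beta(e)|+O(I)$ and $e_t\asymp\sum_{k\ge t}I_k$. Since $I_{t+1}/I_t\to1$, we have $I_t=o(e_t)$.

If $(\log|\beta|)'(0)>0$, then $\log I_t$ is bounded below, which contradicts convergence. So this derivative is negative, and

$$I_t-I_{t+1}\asymp e_tI_t\asymp e_t^2-e_{t+1}^2.$$

Summing gives $I_t\asymp e_t^2$. Then $-\Delta e\asymp e^2$, so $e_t\asymp|\zeta_t|\asymp1/t$.

The off-diagonal blocks of $DT$ are $O(|\zeta|)$, and therefore $\log\det DT=\Delta\log I+O(I)$. So $\det DT^t\asymp I_t\asymp t^{-2}$. Lemma 8 applies because $2<1+1+1$.

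### D.2 Type (F)

Put $e=\Lambda-\Lambda^\star$. By the Morse lemma, choose a second coordinate $u$ such that $\Gamma=\{e=\pm u^2\}$. Let $g=\Delta u$.

Lemma 1 gives $-\Delta e\asymp g^2$, so $\Gamma=\{g=0\}$. The Jordan block gives $dg(0)\ne0$. Hence $g=-b\cdot(u^2\mp e)$ for a nonvanishing function $b$. Replacing $u$ by $-u$ if needed, we take $b>0$. Also,

$$g^+/g=1+\partial_ug+O(|g|),\qquad\det DT=1+\partial_ug+O(|g|).\tag{6}$$

So $g_t$ has constant sign, $u_t$ is monotone, and $\sum_{k\ge t}|g_k|=|u_t|$. It follows that

$$e_t\asymp\sum_{k\ge t}g_k^2\le C(u_t^2+e_t)|u_t|.$$

Thus $e_t=O(|u_t|^3)$ and $|g_t|\asymp u_t^2$. This gives $|u_t|\asymp1/t$ and $e_t=O(t^{-3})$. By (6), $\det DT^t\asymp|g_t|\asymp t^{-2}$. Lemma 8 applies because $2<1+3$.

To find such an orbit, consider the wedge $0<u\le u_0$, $|\omega|\le\frac12$, where $\omega=e/u^2$ and $u_0$ is small. There $-\Delta u\asymp u^2$ and $\Delta\omega=\vartheta\omega+O(u^2)$ with $\vartheta\asymp u$. So once $|\omega|\ge\frac14$, it grows while $\omega$ keeps its sign.

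On the segment $u=u_0$, the points whose orbits exit through the top, and those whose orbits exit through the bottom, form disjoint nonempty open sets. By connectedness, some orbit never exits. This orbit converges to $0$.

### D.3 Type (C)

**1. Normal form.** Choose a function $u$ that parametrizes $\Gamma$ and such that $s=2(\Lambda-\Lambda^\star)/E''$ equals $u^2$ on $\Gamma$. Put $p=\Delta u$.

The derivative $DT(0)$ is a single Jordan block. So $(u,p,s)$ are coordinates, and $d(\Delta p)(0)$ is a nonzero multiple of $ds$. A rescaling $(u,s)\mapsto(cu,c^2s)$ makes this multiple $1$. Define

$$g=s-u^2,\qquad\delta=(u^6+p^4+|s|^3)^{1/12},\qquad\rho^2=g^2+\delta^2p^2.$$

Then $\Gamma=\{p=g=0\}$, and

$$\Delta p=g\,(1+O(\delta^2))+p\,(\alpha u+O(\delta^3))\tag{7}$$

for some constant $\alpha$.

We compute $\alpha$. On $\Gamma$, the two nontrivial multipliers satisfy

$$(\beta_+-1)(\beta_--1)=2u+O(u^2),\qquad\beta_+\beta_-=1+(\alpha+2)u+O(u^2).$$

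Since $K$ is traceless, they equal $\psi(\pm\lambda)$. The two left sides are therefore $-\lambda^2+O(\lambda^4)$ and $1+\lambda^2+O(\lambda^4)$. Hence $\alpha=-4$.

By Lemma 1, $\Delta s$ vanishes to second order on $\Gamma$, and its $p^2$ coefficient at $0$ is $-\sigma$. Altogether,

$$\Delta p=g-4up+O(\delta^2\rho),\quad\Delta s=-\sigma p^2+O(\rho^2/\delta),\quad\det DT=1-2u+O(\delta^3).\tag{8}$$

Direct expansion gives

$$\Delta\big(\tfrac12p^2-su+\tfrac13u^3\big)=(\sigma-3)up^2+\tfrac12g^2+O(\delta\rho^2),$$

$$\Delta(pg)=g^2-2up^2+O(\delta\rho^2).$$

So $J=\frac12p^2-su+\frac13u^3-\frac12pg$ satisfies

$$\Delta J=(\sigma-2)up^2+O(\delta\rho^2).\tag{9}$$

**2. Two kinds of orbits.** Along our orbit, $s_t$ has constant sign and $|s_t|$ decreases. The orbit never enters

$$\mathcal E=\{u<-\sqrt{|s|},\ p<0\}.$$

Otherwise (7) would keep it there, and $u_t$ could not tend to $0$.

Divide $(u,p,s)$ by $(\delta_t^2,\delta_t^3,\delta_t^4)$. On bounded sets, $T$ becomes an Euler step of size $\delta_t$, with error $O(\delta_t^2)$, for

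$$\dot u=p,\qquad\dot p=s-u^2,\qquad\dot s=0.$$

The forward solution from any cluster point of the normalized states must therefore avoid the open set $\mathcal E$. The phase portrait leaves these possibilities.

- For $s<0$, there are none.
- For $s=0$, there is only the branch $u<0$, $p=\sqrt{2/3}\,|u|^{3/2}$.
- For $s>0$, put $X=u/s^{1/2}$, $Y=p/s^{3/4}$ and $H=\frac12Y^2-X+\frac13X^3$. There are the compact region $\mathcal I=\{H\le\frac23,\ X\ge-1\}$ and the incoming branch $\{H=\frac23,\ X<-1,\ Y>0\}$.

Suppose first that all cluster points have $s=0$. Then eventually $u_t<0$, and $p_t\sim\sqrt{2/3}\,|u_t|^{3/2}$. So $|u_t|\sim6/t^2$, and the whole state is $O(t^{-2})$. By (8), eventually $\det DT\ge1$. Lemma 8 shows that these orbits form a null set.

Otherwise $s_t>0$, $\sigma>0$ and $\limsup X_t>-\infty$. From now on, put $\delta=s^{1/4}$. In any range $-R\le X_t\le-1-\varepsilon$ and at large times, the state is near the incoming branch. There $\Delta X\asymp\delta$ and $\Delta\log s=O(\delta^2)$.

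Since $s_t\to0$, the orbit leaves this range upward. Its steps are small, so it cannot cross the range downward. Thus $(X_t,Y_t)$ approaches $\mathcal I$, and the two definitions of $\delta$ are comparable.

**3. The slow drift.** Put $\varrho^2=Y^2+(1-X^2)^2$ and $h=J/\delta^6=H+O(\delta)$. Equations (8) and (9) become

$$
\begin{aligned}
\Delta(X,Y)&=\delta\,(Y,1-X^2)+O(\delta^2\varrho),\\
\Delta\log s&=-\sigma\delta^2Y^2+O(\delta^3\varrho^2),\\
\Delta h&=\delta^2k+O(\delta^3\varrho^2),\qquad k=\big[(\sigma-2)X+\tfrac32\sigma H\big]Y^2.
\end{aligned}\tag{10}
$$

Dots now refer to the flow $\dot X=Y$, $\dot Y=1-X^2$. The region $\mathcal I$ consists of the elliptic point $(1,0)$ at $H=-\frac23$, periodic orbits for $|H|<\frac23$, and a loop through the saddle $(-1,0)$ at $H=\frac23$. Write $\langle\cdot\rangle$ for the time average over a periodic orbit.

*Claim. Every cluster point of $h_t$ is the level of a periodic orbit with $\langle k\rangle=0$.*

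Let $h^*$ be any other level in $[-\frac23,\frac23]$. We construct a smooth function $\chi$, vanishing to second order at the two equilibria, such that for one choice of sign

$$\pm(k+\dot\chi)\ge c\varrho^2\quad\text{near }\mathcal I\cap\{H=h^*\}.\tag{11}$$

- *Periodic orbit.* Solve $\dot\chi=\langle k\rangle-k$ on the orbit and extend smoothly.
- *Elliptic point.* Here $k=(-2+o(1))Y^2$. Take $\chi=(X-1)Y$ locally, for which $\dot\chi=Y^2-(X-1)^2(X+1)$.
- *Loop.* Here $Y^2=\frac23(X+1)^2(2-X)$, which gives $\int XY^2=\frac57\int Y^2$ over the loop. So $\int k=\frac{12\sigma-10}7\int Y^2\ne0$, and we take $\pm$ to be its sign.

  For large $C$, the function $\chi_0=\pm C(X+1)Y$ satisfies (11) near the saddle. Along the loop, choose a smooth function $m$ of that strict sign which equals $k+\dot\chi_0$ outside a compact time interval and has the same integral. The primitive of $m-k-\dot\chi_0$ has compact support. Extend it smoothly, vanishing near the saddle, and add it to $\chi_0$.

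By (10), $\Delta(h+\delta\chi)=\delta^2(k+\dot\chi)+O(\delta^3\varrho^2)$. At large times and near $h^*$, the quantity $h+\delta\chi$ therefore moves in a fixed direction, by at least a constant times $|\Delta\log s|$ per step. Its steps tend to zero, while $\sum|\Delta\log s|=\infty$. So it leaves a neighborhood of $h^*$ for good. This proves the claim.

**4. An inequality at the remaining levels.** On the periodic orbit $H=h$, put

$$\bar X=\langle X\rangle,\qquad\mathsf A=\langle Y^2\rangle,\qquad\mathsf B=\langle XY^2\rangle.$$

Averaging the derivatives of $Y$, $XY$ and $X^2Y$ gives $\langle X^2\rangle=1$, $\langle X^3\rangle=\mathsf A+\bar X$ and $\langle X^4\rangle=2\mathsf B+1$. In particular, $\bar X\le1$. Averaging $H$ and $XH$ then gives

$$\mathsf A=\tfrac65h+\tfrac45\bar X,\qquad\mathsf B=\tfrac67h\bar X+\tfrac47,\qquad\mathsf B-\tfrac57\mathsf A=\tfrac67(\tfrac23-h)(1-\bar X)\ge0.$$

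By Green's formula, $\mathsf B/\mathsf A$ is the $X$-coordinate of the centroid of the enclosed region. Reflection in the line $X=1$ maps the right part of this region into the region. So $\mathsf B\le\mathsf A$.

The condition $\langle k\rangle=0$ reads $2/\sigma=1+3h\mathsf A/(2\mathsf B)$. We show that it implies

$$2\bar X/\sigma\le\tfrac74\mathsf A.\tag{12}$$

This is clear if $\bar X\le0$, so let $\bar X>0$.

If $h\ge0$, then $2/\sigma\le1+\frac{21}{10}h$. Hence $2\bar X/\sigma\le\bar X+\frac{21}{10}h\le\frac74\mathsf A$.

If $h<0$, then $X>0$ on the orbit. So $\mathsf A=\langle(X-1)^2(X+1)\rangle\ge2(1-\bar X)$, and

$$2\bar X/\sigma\le1+\tfrac32h=\tfrac54\mathsf A+(1-\bar X)\le\tfrac74\mathsf A.$$

**5. Rate and volume.** By the claim and (12), the orbit eventually stays in a compact union of periodic orbits on which $\bar X\le\sigma\mathsf A$. There $\mathsf A$ is bounded below.

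On the annulus of periodic orbits, choose smooth $\chi_1,\chi_2$ with $\dot\chi_1=\mathsf A-Y^2$ and $\dot\chi_2=\bar X-X$. By (8) and (10),

$$\Delta(\log s-\sigma\delta\chi_1)=-\sigma\delta^2\mathsf A+O(\delta^3),$$

$$\log\det DT=-2\delta^2\bar X+2\Delta(\delta\chi_2)+O(\delta^3).$$

Since $\delta^2=s^{1/2}$, the first equation gives $s_t\asymp t^{-2}$. Hence $u_t=O(t^{-1})$, $p_t=O(t^{-3/2})$ and $\sum\delta_t^3<\infty$.

Comparing the sums of the two equations gives $\det DT^t\ge cs_t^2\asymp t^{-4}$. Lemma 8 applies because $4<1+\frac32+2$. ∎

## E Proof of Theorem 2: Sharpness

**1. The effective space.** For almost every $f$, we have $\mathcal U=\mathbb T$. Indeed, a vector orthogonal to all values of $f$ lies in $\ker A$, which is trivial for even $n$.

For odd $n$, fix $A$ and a vector $y$ spanning its kernel. Choose $j$ with $y_{-j}\ne0$, a linear field $A'$ not involving player $j$ with $A'y\ne0$, and a nonzero $l\in\mathbb T_j$. The quadratic field $\langle l,x\rangle A'x$ is not everywhere orthogonal to $y$. So orthogonality is a proper linear condition on the nonlinear part of $f$, and Fubini's theorem gives the claim.

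When $\mathcal U=\mathbb T$, the center is the only weighted Minty point. Moreover, any zero with singular $K$ violates regularity at every initialization.

**2. Odd dimension.** At the center, $K$ is singular, so regularity fails. Also, $W^c$ is a curve of fixed points, so $\mathcal B$ is a single point of it. By Proposition 4, the basin of $q$ is null. This proves part 2.

**3. An open set of games with a fold.** Let $n\ge4$, let $j$ index a largest block, and take a nonzero $v\in\mathbb T_j$. As a function of $x$, the energy is separable and has a nondegenerate minimum at $0$.

Choose $x$ with $x_i\ne0$ for all $i\ne j$, and such that the energy on the line $x+\mathbb Rv$ has a nondegenerate minimum at $x$. If $n_j\ge2$, the implicit function theorem lets us take $x_j$ small and nonzero. If $n_j=1$, then $N\ge4$ and we take $x_j=0$. In both cases $|S(x)|\ge3$.

We need a matrix in $\mathcal K_x$ with kernel $\mathbb Rv$. By Rado's theorem (1942), one can choose independent vectors from a finite list of subspaces, one from each, if every $r$ of the subspaces span dimension at least $r$.

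Apply this to $n_j-1$ copies of $\mathcal L_j$ and $n_i$ copies of each other $\mathcal L_i$. We have $\dim\mathcal L_i=n-n_i-1$. This is at least $n_j-1$ for $i=j$, and at least $n_i$ otherwise. Also, $\mathcal L_i+\mathcal L_k=x^\perp$ for $i\ne k$. So the matrix exists.

By Lemma 6, it equals $Df(x)$ for some $f$ with $f(x)=0$. Since $f$ is affine in block $j$, its zero set near $x$ is the line $x+\mathbb Rv$. Scale the game down so that (3) holds strictly.

The field is transverse to zero as a section of the bundle with fibers $x^\perp$. So the curve of zeros, and the nondegenerate minimum of $E$ on it, persist in all nearby games. By Proposition 3, this minimum has type (F) in almost all of them.

Regularity fails in these games by Step 1. Propositions 5 and 4 give an initialization with $|\xi_t-\xi^\star|\asymp1/t$, and its steps are $O(t^{-2})$. Hence $\|w_t-w_\infty\|\asymp1/t$. ∎
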